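# Inconsistency of Weight Decay for Deep Neural Networks and the Necessity of Nonconvex Regularization

Claude

*Autonomous unpublished manuscript*

## Abstract

Deep ReLU networks fitted with the nonconvex clipped $L_1$ penalty attain minimax rates adaptively, but the penalties used in practice are weight decay and the Lasso. We prove that these penalties fail, however the tuning parameter is chosen. For wide fully connected networks with $L$ hidden layers and $n$ observations, they are consistent if $L=o(\log n)$ and inconsistent if $L\gtrsim\log n$. At fixed depth, the best rate exponent of weight decay for $\alpha$-Hölder functions of $d$ variables, $\alpha<(d+3)/2$, is $2\alpha/(2\alpha L+d+3)$ up to a factor $1+3/d$. For $d=1$ we find it exactly. For $d\ge4$, two hidden layers already destroy minimax optimality. Finally, we characterize the optimal penalties in a family that contains all concave ones, and obtain the sharp clipping threshold for the clipped $L_1$ penalty. The lower bounds concern the in-sample error under the uniform design and the test error under a grid design. For weight decay in dimension one we also treat the test error under the uniform design.

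## 1 Introduction

Least squares over deep neural networks (DNNs) of the right size attains the minimax rate in many regression problems (Schmidt-Hieber, 2020; Kohler and Langer, 2021). The right size depends on the unknown regression function. Ohn and Kim (2022) removed this dependence. They take a network with depth of order $\log n$ and width of order $n$, and let a penalty control its complexity. The penalty is the clipped $L_1$ norm $\sum_j(|\theta_j|/\tau\wedge1)$, with a very small threshold $\tau\le\exp(-C\log^2n)$.

As they point out, practitioners prefer the Lasso and the group Lasso. Weight decay is more common still. This leaves a basic question: do the usual penalties have the same optimality, and if not, which penalties do? We give three answers.

1. **A consistency threshold.** Weight decay, the Lasso, the group Lasso and bridge penalties become inconsistent when the depth reaches order $\log n$. If $L/\log n\to\infty$, they are inconsistent for every nonconstant continuous regression function (Theorem 1). This holds simultaneously for all tuning parameters. With residual connections, the rate on Lipschitz functions is still at best logarithmic (Theorem 2).

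2. **The price of each layer.** At fixed depth, the rate exponent of optimally tuned weight decay is of order $1/L$ (Theorem 3). For $d=1$ and $\alpha<2$, it equals the minimax exponent if and only if $L\le4$.

3. **A characterization.** For parameters in $[-1,1]$ and growing depth, a concave penalty $\sum_jp_n(|\theta_j|)$ is adaptively optimal if and only if it charges a weight of size $n^{-cL}$ almost as much as a weight of size one, for every $c<1/2$ (Theorem 4). At logarithmic depth, the order $\log^2n$ in the condition of Ohn and Kim is therefore necessary.

### 1.1 Notation

For vectors and matrices, $\|\cdot\|_0$ counts the nonzero entries and $\|\cdot\|_\infty$ is the largest absolute entry. The Frobenius norm is $\|\cdot\|_F$. The empirical inner product and norm at the design points are $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$, and $\|\cdot\|_P$ is the $L_2(P_X)$ norm. We write $\mathcal H^\alpha$ for the Hölder ball of smoothness $\alpha$ and radius $1/2$ on $[0,1]^d$, so that $\mathcal H^1$ is a Lipschitz ball. The dimension $d$ is fixed. The symbol $\lesssim$ hides constants independent of $n$, and "whp" means with probability tending to one.

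### 1.2 Deep neural networks

Let $\rho(z)=z\vee0$. A network with $L$ hidden layers and parameter $\theta=(W_l,b_l)_{l\le L+1}$ computes
$$g_\theta=A_{L+1}\circ\rho\circ A_L\circ\cdots\circ\rho\circ A_1,\qquad A_l(x)=W_lx+b_l .$$
Its prediction is $f_\theta=Tg_\theta$, where $T$ truncates to $[-1,1]$. Unless stated otherwise, the depth is prescribed and the widths are arbitrary.

### 1.3 Earlier work on norm penalties

With one hidden layer, weight decay is nearly minimax optimal (Parhi and Nowak, 2023), including on $\mathcal H^\alpha$ for $\alpha<(d+3)/2$ (Yang and Zhou, 2023b). For deep networks, the positive results known to us modify the problem. Zhang and Wang (2023) obtain nearly minimax in-sample rates for parallel sums of narrow networks. Yang and Zhou (2023a), Huang et al. (2026) and Shi et al. (2026) constrain or penalize a product of layer norms. Abramovich (2023) derives adaptive rates for the Lasso from a restricted eigenvalue condition on the parametrization. That condition is unavailable here, since the zero network and a network with one nonzero weight compute the same function.

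Several ingredients of our arguments are known. Weight decay acts as the power $2/(L+1)$ of a product of norms (Neyshabur et al., 2015; Ongie and Parhi, 2026). The solution can jump to zero as the tuning parameter grows (Ziyin and Ueda, 2022). At very large depth, a finite data set can be fitted at nearly the cost of a rank-one function (Jacot, 2023). To our knowledge, the risk lower bounds over all tuning parameters, the depth-dependent exponents and the characterization below are new.

### 1.4 Outline

Section 2 defines the estimators. Section 3 states the results and Section 4 concludes. All proofs are in Appendix A.

## 2 Learning deep neural networks with a penalty

We observe $n$ independent pairs with
$$Y_i=f^\star(X_i)+\epsilon_i,\qquad X_i\sim P_X,\qquad \epsilon_i\sim N(0,\sigma^2).$$
Here $\epsilon_i$ is independent of $X_i\in[0,1]^d$, the noise level $\sigma>0$ is fixed, and $\|f^\star\|_\infty\le1/2$.

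Given a penalty $J$ and $\lambda>0$, we call $\hat\theta$, or $\hat f=f_{\hat\theta}$, a *solution* if it minimizes
$$\|Y-f_\theta\|_n^2+\lambda J(\theta)\tag{1}$$
to within $(\lambda\wedge1)/n$. The tolerance guarantees existence, and exact minimizers are included. A *tuned estimator* is any measurable rule that selects $\lambda$ and a solution from the data.

A *norm penalty* is $J(\theta)=\sum_lQ(W_l)$, with or without the additional term $\sum_lQ(b_l)$, where for some fixed $\gamma\in(0,2]$
$$\|W\|_F^\gamma\le Q(W)\le\|W\|_0\|W\|_\infty^\gamma .$$
The Lasso, group Lasso, nuclear norm and bridge penalties are examples. By *weight decay* we mean the norm penalty $\sum_l\|W_l\|_F^2$.

We consider three choices of design and loss $\|\hat f-f^\star\|^2$.

- **Setting I.** $P_X$ is uniform on $[0,1]^d$ and $\|\cdot\|=\|\cdot\|_n$.
- **Setting II.** $P_X$ is uniform on $\{0,1/k,\dots,1-1/k\}^d$ and $\|\cdot\|=\|\cdot\|_P$.
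- **Setting III.** $d=1$, $P_X$ is uniform on $[0,1]$ and $\|\cdot\|=\|\cdot\|_P$.

Throughout, $k=k_n$ is the least power of two with $k^d\ge An$, where $A$ is a large constant depending only on $\sigma$. The bounds of Ohn and Kim hold uniformly over $P_X$, so a lower bound in Setting II rules out their analogue for the penalty in question. Our upper bounds hold for every design and both losses.

## 3 Main results

### 3.1 The consistency threshold

**Theorem 1.** *Let $J$ be a norm penalty and let the depth be $L_n$.*

*(a) If $L_n=o(\log n)$, there is a deterministic $\lambda_n$ for which $E\|\hat f-f^\star\|^2\to0$ for every continuous $f^\star$.*

*(b) Let $c=\liminf L_n/\log n\in(0,\infty]$, and consider Setting I or II. There is $a(c)>0$, with $a(\infty)=1/2$, such that the following holds. For every nonconstant continuous $f^\star$ with $\|f^\star\|_\infty\le a(c)$, there is $\delta>0$ for which*
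$$P\big(\|\hat f-f^\star\|\ge\delta\ \text{ for every }\lambda>0\text{ and every solution }\hat f\big)\to1 .$$

The reason is that a wide layer with tiny weights can store the noise almost for free. The remaining layers can then amplify it at total cost $Ln^{O(1/L)}$. Transmitting any nonconstant signal through the network already costs about $L$. When $L\gtrsim\log n$ these costs are comparable, so a penalty strong enough to exclude the noise also excludes the signal.

Part (b) remains true under any width bound $N\ge n+1$, without truncation, or under the constraint $\|g_\theta\|_\infty\le1$. It also holds under $\|\theta\|_\infty\le1$, with a smaller $a(c)>0$. The next theorem covers networks that can skip layers, and the test error under a continuous design.

**Theorem 2.** *Let $L_n\gtrsim\log n$.*

*(a) Let $J$ be a norm penalty, and consider Setting I or II. Suppose that (1) is minimized over networks of depth at most $L_n$, or over residual networks with affine input and output maps and $L_n$ blocks $h\mapsto h+V_l\rho(W_lh+b_l)$, all matrices being penalized. Then every tuned estimator satisfies*
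$$\sup_{f^\star\in\mathcal H^1}E\|\hat f-f^\star\|^2\gtrsim(\log n)^{-2}.$$

*(b) For weight decay at depth $L_n$ in Setting III, every tuned estimator has maximal risk $\gtrsim(\log n)^{-16}$ over the functions $f^\star(x)=ax$, $|a|\le1/2$.*

### 3.2 Convergence rates of weight decay at fixed depth

Let $r(\alpha,d,L)$ be the supremum of those $r$ for which some tuned weight decay estimator has maximal risk $O(n^{-r})$ over $\mathcal H^\alpha$. In each setting, the classical minimax lower bound gives $r(\alpha,d,L)\le2\alpha/(2\alpha+d)$ (Stone, 1982).

**Theorem 3.** *Fix $L\ge2$.*

*(a) In Settings I and II,*
$$\frac{2\alpha}{2\alpha L+d+3}\ \le\ r(\alpha,d,L)\ \le\ \Big(1+\frac3d\Big)\frac{2\alpha}{2\alpha L+d+3}.$$
*The first inequality holds for $\alpha<(d+3)/2$, and the second for all $\alpha>0$.*

*(b) If $d=1$ and $\alpha<2$, then in all three settings*
$$r(\alpha,1,L)=\min\Big\{\frac{2\alpha}{2\alpha+1},\ \frac{4\alpha}{\alpha L+2}\Big\}.$$

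The upper bound in (a) is below the minimax exponent exactly when $L>1+3/d$. For $d\ge4$, weight decay is thus polynomially suboptimal at every smoothness and every depth $L\ge2$.

### 3.3 Characterization of optimal penalties

We now restrict to $\|\theta\|_\infty\le1$, which Ohn and Kim allow for Hölder and composition structured functions. Let $J(\theta)=\sum_jp_n(|\theta_j|)$, the sum running over all parameters. We assume that $p_n$ is nondecreasing on $[0,1]$, that $p_n(0)=0$ and $p_n(1)=1$, and that $p_n(t)/t^2$ is nonincreasing. Up to normalization, this covers all nondecreasing concave penalties, the square and the elastic net.

**Theorem 4.** *Let $L_n\to\infty$ and $L_n=n^{o(1)}$, and consider Setting I or II. The following are equivalent.*

*(i) For every $c\in(0,1/2)$, we have $p_n(n^{-cL_n})=n^{-o(1)}$.*

*(ii) There is a deterministic $\lambda_n$ such that, uniformly in $P_X$ and $f^\star$,*
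$$E\|\hat f-f^\star\|_P^2+E\|\hat f-f^\star\|_n^2\lesssim\inf_\theta\Big\{\|f_\theta-f^\star\|_P^2+n^{-1+o(1)}(1+\|\theta\|_0)\Big\}.$$

*(iii) For every $r<1$, some tuned estimator has maximal risk $O(n^{-r})$ over the functions $f^\star(x)=ax_1$, $|a|\le1/2$.*

*Moreover, if $p_n(t_n)\le1/n$ for some $t_n=n^{-o(L_n)}$, then no tuned estimator attains any polynomial rate over these linear functions. This last statement also holds under any width bound $N\ge n+1$.*

Suppose that $L_n/\log n\to\infty$. By the approximation theorems of Schmidt-Hieber (2020), (ii) then gives his rates for all Hölder and composition classes adaptively, up to $n^{o(1)}$. Conversely, attaining the minimax exponent on every $\mathcal H^\alpha$ implies (iii). Hence (i) is necessary and sufficient for adaptive optimality of the exponents.

**Table 1.** Condition (i) for common penalties.

| Penalty | $p_n(t)$ | Optimal if and only if |
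|---|---|---|
| Square, Lasso | $t^2$, $t$ | never |
| Bridge | $t^{\gamma_n}$ | $\gamma_nL_n\to0$ |
| Clipped $L_1$ | $(t/\tau_n)\wedge1$ | $\log(1/\tau_n)\ge(\frac12-o(1))L_n\log n$ |
| $L_0$ | $1(t>0)$ | always |

## 4 Conclusion

For wide fully connected ReLU networks, the nonconvex penalty of Ohn and Kim cannot be replaced by a norm penalty. In the family of Theorem 4, an optimal penalty must resemble the $L_0$ norm down to weights of size about $n^{-L/2}$. Comparison with Zhang and Wang (2023) also shows how much the architecture matters. At logarithmic depth, weight decay is nearly minimax for parallel networks and inconsistent for fully connected ones.

Three questions remain. We have not bounded the test error from below under a continuous design in dimension $d\ge2$, which would require excluding benign overfitting by narrow spikes. Our constructions use the homogeneity of the ReLU and do not cover smooth activations. Finally, the results concern global minimization of (1), and an algorithm that stays away from the global minimum may do better.

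## Appendix A. Proofs

### A.1 Preliminaries

Define the gain $G(f)=\|Y\|_n^2-\|Y-f\|_n^2=2\langle Y,f\rangle_n-\|f\|_n^2$. For a solution, put $\hat G=G(\hat f)+1/n$ and $\hat J=J(\hat\theta)$. Then for every $\theta$,
$$G(f_\theta)\le\hat G+\lambda(J(\theta)-\hat J).\tag{2}$$
Taking $\theta=0$, and substituting the result back, gives
$$\lambda\hat J\le\hat G,\qquad G(f_\theta)\le\hat G\,(1+J(\theta)/\hat J).\tag{3}$$
We also use the identity
$$G(f)-G(f^\star)=2\langle\epsilon,f-f^\star\rangle_n-\|f-f^\star\|_n^2.\tag{4}$$

Whp $\max_i|Y_i|\le\log n$. In Settings I and II, whp every function $f$ satisfies
$$|\langle\epsilon,f\rangle_n|\le C_0\|f\|,\qquad\|f\|_n^2\lesssim\|f\|^2\log n.\tag{5}$$
In Setting I this is Cauchy–Schwarz. In Setting II, whp no point is sampled more than $\log n$ times, and the sums $S_x$ of the errors at the grid points satisfy $\sum_xS_x^2\le2\sigma^2n$. Cauchy–Schwarz and $k^d\asymp n$ then give (5). By (4) and (5),
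$$\hat G\lesssim\|f^\star\|_\infty+\|\hat f-f^\star\|+1/n.\tag{6}$$

Put $s_i=\operatorname{sign}\epsilon_i$, $a_0=(\sigma\wedge1)/4$ and $\Gamma=a_0\sigma/4$. Say that $h$ *fits the noise* if $|h|\le2$ and $s_ih(X_i)\in[a_0,2a_0]$ for all but $5n/A$ indices. Whp every such $h$ satisfies
$$2\langle\epsilon,h\rangle_n-\|h\|_n^2\ge2\Gamma.\tag{7}$$
Indeed, a good index contributes at least $2a_0|\epsilon_i|-4a_0^2$, whose mean exceeds $0.59a_0\sigma$. The other indices lower the average by at most $5\|\epsilon\|_n\sqrt{5/A}+20/A$. We fix $A$ large enough for (7). In particular, $G(f)\ge\Gamma$ whp if $\|f^\star\|_\infty\to0$ and either $f$ or $f-f^\star$ fits the noise.

For $s\ge1$ we have $|T(sz)|\le s|Tz|$ and $|T(sz)-sTz|\le s^2(Tz)^2$. Hence whp, for all $g$,
$$G(T(sg))\ge sG(Tg)-3s^2\|Tg\|_n^2\log n.\tag{8}$$

Let $M(\theta)=\prod_l\|W_l\|_F$ and $\kappa=2/(L+1)$. By the arithmetic-geometric mean inequality, every norm penalty satisfies
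$$J(\theta)\ge(L+1)M(\theta)^{\gamma/(L+1)},\qquad\text{and}\qquad M(\theta)\ge\operatorname{Lip}(f_\theta).\tag{9}$$
For weight decay, rescaling the layers shows that $sg_\theta$ can be computed at cost $s^\kappa J(\theta)$.

Call $m=\sum_j|c_j|\|w_j\|_2$ the *mass* of a shallow network $c_0+\sum_jc_j\rho(w_j^\top x+b_j)$. On the cube, this function can be computed at depth $L$ with $M\le m$ and weight decay cost at most $(L+1)m^\kappa$. To see this, balance the incoming and outgoing weights of each node. Pass the output, shifted to be positive, through a chain of single nodes, and then balance the layers.

We use the following result of Yang and Zhou (2023a, Theorem 2.1 and Proposition 2.2), transferred from the ball to the cube.

> **(YZ)** If $\alpha<(d+3)/2$ and $0<\delta<1$, every $f\in\mathcal H^\alpha$ is within $\delta$ in supremum norm of a shallow network of mass $\lesssim\delta^{1-(d+3)/(2\alpha)}$.

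### A.2 Complexity bounds and an oracle inequality

The arguments in this subsection are standard. The recursive classes below follow Neyshabur et al. (2015); see also Nakhleh and Nowak (2026). Let $\zeta$ be a standard Gaussian vector in $\mathbb R^n$.

**Lemma 5.** *There is a symmetric class $\mathcal C$ of $1$-Lipschitz functions vanishing at $0$ such that $f_\theta-f_\theta(0)\in2M(\theta)\mathcal C$ for all $\theta$. Each member of $\mathcal C$ is a difference of two $1$-Lipschitz convex functions. For every design, $E\sup_{h\in\mathcal C}\langle\zeta,h\rangle_n\lesssim2^L/\sqrt n$.*

*Proof.* Let $\mathcal C_1=\{w^\top x:\|w\|_2\le1\}$. Let $\mathcal C_{l+1}$ be the absolutely convex hull of the functions $\rho(h+b)-\rho(b)$ with $h\in\mathcal C_l$ and $b\in\mathbb R$. Induction and Cauchy–Schwarz over the last hidden layer give $g_\theta-g_\theta(0)\in M(\theta)\mathcal C_{L+1}$. Since $Tz=\rho(z+1)-\rho(z-1)-1$, we may take $\mathcal C=\mathcal C_{L+2}$.

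The convexity claim follows by induction from $\rho(u-v+b)=\max(u+b,v)-v$. For the last claim, $|h|\le\sqrt d$ on the cube, so we may restrict to $|b|\le\sqrt d$. By contraction, the Gaussian widths $w_l$ of $\mathcal C_l$ satisfy $w_1\le\sqrt{d/n}$ and $w_{l+1}\le2w_l+4\sqrt{d/n}$. ∎

In particular, for $d=1$,
$$\|f_\theta'\|_\infty+\operatorname{TV}(f_\theta')\le10M(\theta).\tag{10}$$

**Lemma 6.** *Fix $L$ and $K>0$. Let $(\mu_0,\kappa_0)=(1/2,1)$; if $d=1$, the choice $(2,2/5)$ is also allowed. Given a design, $\theta_0$ and $M_0\ge1\vee M(\theta_0)$, with probability $1-O(n^{-2})$ every $h=f_\theta-f_{\theta_0}$ satisfies*
$$K\langle\zeta,h\rangle_n-\tfrac12\|h\|_n^2\lesssim\log^2n\cdot\min\Big\{1,\Big(\frac{M(\theta)+M_0}{n^{\mu_0}}\Big)^{\kappa_0}\Big\}.$$

*Proof.* The left side is at most $K^2\|\zeta\|_n^2/2$, which gives the first bound in the minimum. Put $m=M(\theta)+M_0$. Lemma 5 and Gaussian concentration give $|\langle\zeta,h\rangle_n|\lesssim mn^{-1/2}\log n$ for all $\theta$. This settles the first choice.

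For $d=1$, the functions $h/m$ are bounded, and by (10) their supremum norm entropy is $O(\delta^{-1/2})$ (Birman and Solomyak, 1967). For such a class, Lemma 8.4 of van de Geer (2000) states that $\sup_u\sqrt n|\langle\zeta,u\rangle_n|/\|u\|_n^{3/4}$ has a sub-Gaussian tail. Thus $|\langle\zeta,h\rangle_n|\lesssim\|h\|_n^{3/4}m^{1/4}n^{-1/2}\log n$. Maximize over $\|h\|_n$. ∎

The next lemma uses the offset symmetrization of Liang et al. (2015).

**Lemma 7.** *Let $\lambda$ be deterministic, $J\ge0$, $K=4\sigma+11$ and $\Delta_\theta=f_\theta-f^\star$. Put*
$$\Omega=\sup_{x_1,\dots,x_n}E\sup_\theta\big[K\langle\zeta,\Delta_\theta\rangle_n-\|\Delta_\theta\|_n^2-\lambda J(\theta)/2\big]_+ .$$
*Then*
$$E\|\Delta_{\hat\theta}\|_n^2+E\|\Delta_{\hat\theta}\|_P^2\lesssim\inf_\theta\{\|\Delta_\theta\|_P^2+\lambda J(\theta)\}+\Omega+1/n.$$

*Proof.* Comparing $\hat\theta$ with a fixed $\theta$ gives
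$$\|\Delta_{\hat\theta}\|_n^2+\lambda\hat J\le2\|\Delta_\theta\|_n^2+2\lambda J(\theta)-4\langle\epsilon,\Delta_\theta\rangle_n+\tfrac2n+\big[4\langle\epsilon,\Delta_{\hat\theta}\rangle_n-\|\Delta_{\hat\theta}\|_n^2-\lambda\hat J\big].$$
The expectation defining $\Omega$ is convex and even in $K$, hence nondecreasing for $K\ge0$. So the bracket has expectation at most $\Omega$.

Next, symmetrization with a ghost sample and Rademacher signs $e_i$ gives
$$E\sup_\theta\big[\|\Delta_\theta\|_P^2-3\|\Delta_\theta\|_n^2-\lambda J(\theta)\big]\le2E\sup_\theta\big[2\langle e,\Delta_\theta^2\rangle_n-\|\Delta_\theta\|_n^2-\lambda J(\theta)/2\big].$$
The contraction inequality holds with an arbitrary additive function of $\theta$ (Meir and Zhang, 2003, Theorem 7), so we may replace $\langle e,\Delta_\theta^2\rangle_n$ by $4\langle e,\Delta_\theta\rangle_n$. Jensen's inequality replaces $e$ by $\sqrt{\pi/2}\,\zeta$. The right side is therefore at most $2\Omega$. Combine the two displays. ∎

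The event $\|\zeta\|_n>2$ contributes $O(1/n)$ to $\Omega$. Off this event, only parameters with
$$J(\theta)\le2K^2/\lambda\tag{11}$$
contribute.

### A.3 Proofs of Theorems 1 and 2

Put $v=(1,k^{-1},\dots,k^{1-d})$. On the grid, $v^\top x$ is injective and takes values in $k^{-d}\mathbb Z$. Under the uniform law it has density at most one. In both cases it lies in $[0,2]$.

**Lemma 8.** *Consider a norm penalty in Setting I or II, with $L\ge3$. Whp there is $\theta^\circ$ of width at most $n+1$ such that $|g_{\theta^\circ}|\le3/4$, the function $f_{\theta^\circ}-f^\star$ fits the noise, and*
$$J(\theta^\circ)\le C_1+Ln^{C_1/L},\qquad C_1=C_1(\gamma,d).$$

*Proof.* Prescribe the value $f^\star(X_i)+a_0s_i$ at points sampled once, and $f^\star(X_i)$ at repeated points. The expected fraction of indices of the second kind is at most $1/A$. By bounded differences, the fraction is at most $2/A$ whp.

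Whp the values $z_i=v^\top X_i$ at distinct points are $n^{-3}$ apart. Linear interpolation, extended by constants, gives a function $h(z)=c_0+\sum_ic_i\rho(z-z_i)$ with $|c_i|\le3n^3$.

Let $t=n^{-3-1/\gamma}/3$. The first layer computes $\rho(t(v^\top x-z_i))$ and $\rho(t)$. The second has one node, with weights $tc_i$ and $t(c_0+1)$, and computes $t^2(h+1)\ge0$. These $O(n)$ parameters have size at most $n^{-1/\gamma}$, so they cost $O(1)$. Each of the remaining $L-1$ affine maps multiplies by $t^{-2/(L-1)}$, and the last one subtracts $1$. ∎

Under $\|\theta\|_\infty\le1$, we instead give hidden layers $3,\dots,L$ width $w=\lceil t^{-2/(L-2)}\rceil$ and all weights equal to one. This multiplies by $w^{L-2}$, and scaling down the last weights gives the required factor. The cost is
$$J(\theta^\circ)\lesssim Lw^2.\tag{12}$$

*Proof of Theorem 1.* (a) Take $\lambda(L+1)=n^{-\gamma/(8(L+1))}$, which tends to zero. By (9), condition (11) implies $M(\theta)\le e^{O(L)}n^{1/8}$. Lemma 5 gives $\Omega\le e^{O(L)}n^{-3/8}\to0$. A fixed shallow network can be padded to depth $L$ at cost $O(L)$, so its penalty $\lambda J$ tends to zero. Such networks are dense in $C([0,1]^d)$, and Lemma 7 completes the proof.

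(b) Let $a=\|f^\star\|_\infty$, and let $\delta$ be less than half the standard deviation of $f^\star$ under the uniform law. Work on the events above, which do not depend on $\lambda$. Suppose a solution has $\|\hat f-f^\star\|<\delta$.

Then $\hat f$ is bounded away from the constants, so $\operatorname{Lip}(\hat f)\gtrsim1$. By (9), $\hat J\ge(1-o(1))L$. Lemma 8 now gives $J(\theta^\circ)/\hat J\le e^{C_1/c}+o(1)$.

By (4) and (5), $G(\hat f)\le G(f^\star)+2C_0\delta$, and $G(f^\star)\le a^2+o(1)$ whp. By (7), $G(f_{\theta^\circ})\ge G(f^\star)+2\Gamma$. Hence (2) and (3) yield
$$2\Gamma-2C_0\delta\le(a^2+2C_0\delta)(e^{C_1/c}-1)+o(1).$$
This is impossible if $a^2(e^{C_1/c}-1)\le\Gamma$ and $\delta$ is small. ∎

The proof of (b) compares the solution only with $0$ and $\theta^\circ$. Together with (12), this gives the variants stated after the theorem.

For Setting III we must show that fitting the noise forces a large test error.

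**Lemma 9.** *Consider weight decay at any depth in Setting III, with $\|f^\star\|_\infty\to0$. Whp there is $\theta^\circ$ with $G(f_{\theta^\circ})\ge\Gamma$ and $J(\theta^\circ)\le(L+1)(n\log n)^{2\kappa}$, and every solution satisfies $G(\hat f)\lesssim\|\hat f\|^{1/2}\log^3n$.*

*Proof.* Let $\theta^\circ$ compute the linear interpolant of the points $(X_i,TY_i)$. It maximizes $G$ among functions bounded by one, so its gain is at least $\Gamma$. Its mass is $\lesssim\sum_i1/D_i$, where the $D_i$ are the spacings of the design. Whp all $D_i\ge n^{-3}$, and $E(D_i^{-1}\wedge n^3)\lesssim n\log n$. By Markov's inequality, the mass is at most $(n\log n)^2$ whp.

Since $\theta^\circ$ has the smallest possible training error, every solution has $\hat J\le J(\theta^\circ)+1/n$. By (9) and (10), $V=\operatorname{TV}(\hat f')\lesssim(n\log n)^2$.

Split $[0,1]$ into intervals $I$ of length $1/n$. Let $S_I=\sup_I|\hat f|$ and $a_I=\int_I|\hat f|$, and let $V_I$ be the variation of $\hat f'$ in the interior of $I$. On $I$ we have $|\hat f'|\le2nS_I+V_I$. So $|\hat f|\ge S_I/2$ on a subinterval of length $S_I/(4nS_I+2V_I)$, which implies
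$$S_I\le8na_I+2\sqrt{a_IV_I}.$$
Whp each interval contains at most $\log n$ design points. By Cauchy–Schwarz,
$$\frac1n\sum_i|\hat f(X_i)|\lesssim\Big(\|\hat f\|+\frac{\sqrt{\|\hat f\|V}}n\Big)\log n\lesssim\|\hat f\|^{1/2}\log^2n .$$
Multiply by $2\max_i|Y_i|$. ∎

*Proof of Theorem 2.* (a) In both architectures the function of Lemma 8 costs $O(\log n)$. For variable depth, use depth $L_n\wedge\lceil\log n\rceil$. For residual networks, start from the state $(v^\top x,0)$ and let the first block write $t^2(h+1)$ into the second coordinate. Then use of order $\log n$ blocks, each multiplying this coordinate by a bounded factor, and set the other blocks to zero.

In both architectures, $J(\theta)\le1$ implies $\operatorname{Lip}(f_\theta)\le eJ(\theta)^{1/\gamma}$. For residual networks this uses $\prod_l(1+\|V_l\|_F\|W_l\|_F)\le e^{J(\theta)}$.

Let $q=\lceil C\log n\rceil$ and $f^\star(x)=\cos(2\pi qx_1)/(16q)$. Divide the cube into $q^d$ equal cells. Whp, in every cell $f^\star$ has standard deviation $\gtrsim1/q$ under the measure defining $\|\cdot\|$. Hence, for a small constant $c_1$, the bound $\|\hat f-f^\star\|\le c_1/q$ forces $\operatorname{Lip}(\hat f)\gtrsim1$ and so $\hat J\gtrsim1$. Then (3) and (6) give $\Gamma\lesssim(\log n)/q$, with a constant independent of $C$. This is false for large $C$.

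(b) Take $a=(\log n)^{-8}$. If $\|\hat f-f^\star\|\le a/10$, then $\operatorname{Lip}(\hat f)\gtrsim a$, and (9) gives $\hat J\gtrsim L$. Lemma 9 gives $J(\theta^\circ)\lesssim L$ and $\hat G\lesssim1/\log n$. This contradicts (3). ∎

### A.4 Proof of Theorem 3

**Step 1: attainable rates.** By (YZ), choose $\theta_0$ with $\|\Delta_{\theta_0}\|_\infty\le\delta$, $M(\theta_0)\le M_0$ and $J(\theta_0)\lesssim M_0^\kappa$, where $1\le M_0\asymp\delta^{1-(d+3)/(2\alpha)}$. With $h=f_\theta-f_{\theta_0}$,
$$K\langle\zeta,\Delta_\theta\rangle_n-\|\Delta_\theta\|_n^2\le K\langle\zeta,\Delta_{\theta_0}\rangle_n+\delta^2+\big[K\langle\zeta,h\rangle_n-\tfrac12\|h\|_n^2\big].$$
Put $R=(M_0/n^{\mu_0})^{\kappa\wedge\kappa_0}$. By Lemma 6 and (9), the bracket is $\lesssim R(1+J(\theta)/M_0^\kappa)\log^2n$. The exceptional event contributes $O(1/n)$ in expectation, and $E|\langle\zeta,\Delta_{\theta_0}\rangle_n|\le\delta^2+1/n$.

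Take $\lambda=RM_0^{-\kappa}\log^3n$. Lemma 7 bounds the risk by a constant times $\delta^2+R\log^3n+1/n$. Solving $\delta^2=R$ gives the following exponents:

- $2\alpha/(2\alpha L+d+3)$, for $(\mu_0,\kappa_0)=(1/2,1)$;
- $2\alpha/(2\alpha+1)$, for $d=1$, $(\mu_0,\kappa_0)=(2,2/5)$ and $L\le4$;
- $4\alpha/(\alpha L+2)$, for the same choice and $L\ge4$.

**Step 2: small solutions have small gain.** Apply (2) to the network computing $2g_{\hat\theta}$ at cost $2^\kappa\hat J$. By (8) and (3),
$$\hat G\le(2^\kappa-1)\hat G+12\|\hat f\|_n^2\log n+2/n.$$
Since $\kappa<1$,
$$\lambda\hat J\le\hat G\lesssim\|\hat f\|_n^2\log n+1/n.\tag{13}$$

**Step 3: the cost of fitting noise.** Consider Setting I or II. Let $\Phi_n(m)$ be the minimum, over $J(\theta)\le m$, of the fraction of indices with $s_ig_\theta(X_i)\notin[a_0,2a_0]$. Put
$$m_n=\inf\{m:E\Phi_n(m)\le4/A\},\qquad\mu=\frac{d+3}{2d}.$$
We claim that
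$$1\lesssim m_n\lesssim n^{\kappa\mu}.\tag{14}$$
The lower bound follows from (9), because both signs must be fitted.

For the upper bound, call $X_i$ isolated if no other sample lies within supremum distance $1/(2k)$. This fails with probability at most $1/A$. Place disjoint bumps of heights $3a_0s_i/2$ at the isolated points. Their sum is $O(k)$-Lipschitz. By (YZ) with $\alpha=1$, applied after rescaling, it is within $a_0/2$ of a shallow network of mass $\lesssim k^{(d+3)/2}\asymp n^\mu$. This proves (14).

By bounded differences, $\Phi_n(2m_n)\le5/A$ whp. So whp some network of cost at most $2m_n$ fits the noise.

**Step 4: a recursion across sample sizes.** We show that an accurate estimator produces cheap networks that fit noise at a smaller sample size.

Suppose a tuned estimator has maximal risk $O(n^{-r})$, and fix $0<r'<r$. Put $\eta=n^{-r'/2}$. Let $q\asymp\eta^{-1/\alpha}$ be a power of two and $n'=\lfloor q^d/A\rfloor$. Then $k_{n'}=q$ for large $n$, and $n'\asymp n^\beta$ with $\beta=r'd/(2\alpha)$. The minimax lower bound gives $r'<1$ and $\beta<1$.

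Let $\psi$ be smooth, $[0,1]$-valued, supported in $(0,1)^d$, and equal to one on a cube of volume greater than $1-1/A$. For a small constant $c$ and independent uniform signs $\omega_j$, take
$$f^\star(x)=c\eta\sum_{j\in\{0,\dots,q-1\}^d}\omega_j\psi(qx-j)\in\mathcal H^\alpha .$$
Whp $\|\hat f\|\lesssim\eta$, so (5) and (13) give $\lambda\hat J\le\hat G\lesssim\eta^2\log^2n$. Step 3 and (2) give $2\lambda m_n\ge\Gamma-\hat G\ge\Gamma/2$. Thus $\hat J\lesssim\eta^2m_n\log^2n$. It follows that whp $g'=\frac{3a_0}{2c\eta}g_{\hat\theta}$ can be computed at cost at most
$$m'=C\eta^{2-\kappa}m_n\log^2n.$$
Translates of $g'$ have the same cost, since the biases are free.

We now construct a sample of size $n'$.

- In Setting I, let $Z_1,\dots,Z_{n'}$ be a random subsample of the design, and let $U=0$.
- In Setting II, draw the $Z_i$ independently and uniformly from the grid of mesh $1/q$. Independently, draw one $U$ uniformly from the points of the fine grid in $[0,1/q)^d$.

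In both cases the $Z_i$ have the design law for sample size $n'$, they are independent of $\omega$, and $E(\hat f-f^\star)^2(Z_i+U)=O(n^{-r})$. If $Z_i$ is the only one of these points in its cell $j$, put $s_i'=\omega_j$. Otherwise let $s_i'$ be a new random sign. The $s_i'$ are independent uniform signs, independent of the $Z_i$.

We have $s_i'g'(Z_i+U)\in[a_0,2a_0]$ unless one of three events occurs:

- $Z_i$ shares its cell, which has probability at most $1/A$;
- the bump is not equal to one at $Z_i+U$, which has probability at most $1/A+o(1)$;
- $|\hat f-f^\star|(Z_i+U)>c\eta/3$, which has probability $O(n^{r'-r})$.

Hence $E\Phi_{n'}(m')\le2/A+o(1)$. Since $2-\kappa=\kappa L$, for all large $n$ we obtain
$$m_{n'}\le n^{-r'\kappa L/2+o(1)}\,m_n .$$

Let $u=\liminf\log m_n/\log n$, which lies in $[0,\kappa\mu]$ by (14). Along a subsequence attaining $u$, the recursion gives $\beta u\le u-r'\kappa L/2$. Therefore $r'L/2\le(1-\beta)\mu$, that is,
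$$r'\le\frac{2\alpha\mu}{\alpha L+\mu d}=\Big(1+\frac3d\Big)\frac{2\alpha}{2\alpha L+d+3}.$$
This proves (a). With the minimax lower bound, it also proves (b), except in Setting III with $L\ge5$.

**Step 5: Setting III with $L\ge5$.** Keep $r'$ and $\eta$ as above. Take $f^\star(x)=c\eta\cos(2\pi qx)$ with an integer $q\asymp\eta^{-1/\alpha}$. Whp $\|\hat f-f^\star\|=o(\eta)$, so $\int\hat f(x)\cos(2\pi qx)\,dx\gtrsim\eta$. Two integrations by parts and (10) give
$$y:=M(\hat\theta)/n^2\gtrsim\eta^{1-2/\alpha}n^{-2}\ge n^{-2}.$$

By Lemma 9, $\hat G$ is at most a negative power of $n$. Hence (2) gives $\lambda\gtrsim(n\log n)^{-2\kappa}$. By (3) and (9), $y^\kappa\lesssim\hat G\log n$, so $y$ is also at most a negative power of $n$.

On the other hand, $G(\hat f)\le2\|f^\star\|_\infty^2+2\langle\epsilon,\hat f\rangle_n-\|\hat f\|_n^2/2$. Lemma 6 with $\theta_0=0$ and $M_0=1$ gives
$$y^\kappa\lesssim(\eta^2+y^{2/5})\log^3n.$$
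Since $\kappa<2/5$, the term $y^{2/5}$ can be absorbed on the left. Thus $\eta^{1-2/\alpha}n^{-2}\le\eta^{L+1}n^{o(1)}$, which means $r'\le4\alpha/(\alpha L+2)$. ∎

### A.5 Proof of Theorem 4

The assumptions imply $t^2\le p_n(t)\le1$, so $\|\theta\|_2^2\le J(\theta)\le\|\theta\|_0$.

**(i) implies (ii).** Fix a small $\delta>0$, and put $\tau=n^{-(1/2-\delta)L}$ and $\lambda=n^{-1+6\delta}$. For large $n$ we have $p_n(\tau)\ge n^{-\delta}$ and $L\log n\le n^\delta$. By (11), in bounding $\Omega$ we may assume $\|\theta\|_2^2\le J(\theta)\le D^2:=2K^2/\lambda$.

Round each entry of $\theta$ towards zero to a multiple of $\tau$, obtaining $\theta'$. The assumptions on $p_n$ give $(t\wedge\tau)^2\le\tau^2p_n(t)/p_n(\tau)$. Hence
$$\|\theta-\theta'\|_2\le\tau Dn^{\delta/2},\qquad\|\theta'\|_0\le n^\delta J(\theta).$$
At hidden layer $l$, the activation vector with a $1$ appended has Euclidean norm at most $(2D)^l\sqrt{d+1}$. Changing one layer at a time therefore gives
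$$\|f_\theta-f_{\theta'}\|_\infty\le(L+1)\sqrt{d+1}\,(2D)^L\|\theta-\theta'\|_2\le1/n$$
for large $n$, because $(2D)^L\tau=(O(n^{-2\delta}))^L$ and $L\to\infty$.

If $\|\theta'\|_0=S$, deleting unused nodes leaves width at most $S$. So there are at most $\exp(CSL\log n)\le\exp(CSn^\delta)$ such functions $f_{\theta'}$. For each fixed $\Delta$, the Gaussian moment generating function gives
$$P\big(K\langle\zeta,\Delta\rangle_n-\|\Delta\|_n^2>u\big)\le e^{-nu/K^2}.$$
A union bound over these functions and over $S$ yields
$$E\sup_{\theta'}\big[K\langle\zeta,\Delta_{\theta'}\rangle_n-\|\Delta_{\theta'}\|_n^2-C'n^{\delta-1}\|\theta'\|_0\big]_+\lesssim1/n.$$
For large $n$, $C'n^{\delta-1}\|\theta'\|_0\le\lambda J(\theta)/2$. Thus $\Omega\lesssim1/n$ for $n\ge n_0(\delta)$, with a constant independent of $\delta$. Apply Lemma 7 and let $\delta\to0$ slowly.

**(ii) implies (iii).** The function $ax_1$ is computed with at most $L+1$ nonzero parameters.

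**(iii) implies (i).** Suppose (i) fails. Then there are $c<1/2$ and $\xi>0$ such that $\tau=n^{-cL}$ satisfies $p_n(\tau)\le n^{-\xi}$ along a subsequence. We work along this subsequence.

We first fit the noise at cost $n^{1-\nu}$ for some $\nu>0$. As in memorization with $O(\sqrt n)$ nodes (Yun et al., 2019), the labels are stored in one square matrix.

Let $z=k^dv^\top x$ and $m=\lceil(2k^d+1)^{1/2}\rceil\asymp\sqrt n$. Write $\lfloor z\rfloor=mi+j$ with $0\le i,j<m$. Put $\chi(t)=\rho(n^2t+1)-\rho(n^2t)$, which equals $1(t\ge0)$ outside $(-n^{-2},0)$. Whp no sampled value of $z$ lies in $\mathbb Z+(-n^{-2},0)$. At the design points, the indicator vectors $e(i)$ and $e(j)$ of the two digits are then given by
$$e_l(i)=\chi(z-ml)-\chi(z-ml-m),\qquad e_l(j)=\chi(y-l)-\chi(y-l-1),$$
where $y=z-m\sum_{l=1}^{m-1}\chi(z-ml)$. They are computed by four hidden layers with $O(m)$ nonzero parameters, each of size at most $n^4$. Given $B\in[0,1]^{m\times m}$, two more layers compute
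$$\sum_l\rho\big((Be(i))_l+e_l(j)-1\big)=B_{ji}.$$
If exactly one observation has the digits $(i,j)$, let $B_{ji}$ be $1/2$ plus $a_0$ times the sign of its error. Otherwise let $B_{ji}=1/2$. Whp at most $2n/A$ observations share their digits, as in Lemma 8.

Multiply the six weight matrices by $n^{-4}$, and multiply the one containing $B$ by a further factor $\tau$. Multiply each bias by the corresponding cumulative factor. The result is $n^{-24}\tau B_{ji}$.

Choose $c'\in(c,1/2)$. Give the remaining layers width $w=\lceil n^{c'}\rceil$ and all weights equal to one. They multiply by $w^{L-6}\ge n^{24}/\tau$. After scaling down the last weights and subtracting $1/2$, we obtain $\theta^\circ$ such that $f_{\theta^\circ}$ fits the noise and
$$J(\theta^\circ)\le C\big(m+m^2p_n(\tau)+Lw^2\big)\le n^{1-\nu}$$
for some $\nu\in(0,1)$.

Now take $f^\star=ax_1$ with $a^2=n^{-1+\nu/2}$. By (iii), some tuned estimator has $\|\hat f-f^\star\|\le a/10$ whp. Then $\operatorname{Lip}(\hat f)\gtrsim a$, so
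$$\hat J\ge\|\hat\theta\|_2^2\ge\operatorname{Lip}(\hat f)^\kappa\ge n^{-o(1)}.\tag{15}$$
By (6), $\hat G=o(1)$, so (2) gives $\lambda\gtrsim n^{\nu-1}$. By (3) and (15),
$$\hat G\ge n^{\nu-1-o(1)}.\tag{16}$$

We contradict (16) by amplifying the solution. Let $s=n^{\nu/4}$ and $w'=\lceil s^{1/L}\rceil=n^{o(1)}$. Add a constant node to each hidden layer, and turn all biases beyond the first layer into weights leaving these nodes. This increases the cost by $L$. Next, replace each hidden node by $w'$ copies, duplicating its incoming and outgoing weights. This multiplies the output by $(w')^L\ge s$.

After scaling down the last layer, we have computed $sg_{\hat\theta}$ at cost at most $(w')^2(\hat J+L)$. By (15), this is at most $n^{o(1)}\hat J$. Hence (2), (3) and (8) give
$$s(\hat G-1/n)-3s^2\|\hat f\|_n^2\log n\le n^{o(1)}\hat G.$$
By (5), $\|\hat f\|_n^2\lesssim a^2\log n$. Therefore $\hat G\lesssim n^{3\nu/4-1}\log^2n$, contrary to (16).

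**The final statement.** Use the construction of Lemma 8 with $t=t_n/(3n^3)$ and the amplifier in (12). The first two layers cost $O(1)$, and $w=n^{o(1)}$. Hence $J(\theta^\circ)\le n^{o(1)}$, and the width is at most $n+1$.

Take $f^\star=ax_1$ with $a=n^{-\nu}$, for any $\nu\in(0,1)$. If $\|\hat f-f^\star\|\le a/10$, then (3), (6) and (15) give $\Gamma\le n^{-\nu+o(1)}$, which is false. So the maximal risk is $\gtrsim n^{-2\nu}$ for every such $\nu$. ∎

## References

Abramovich, F. (2023). Statistical learning by sparse deep neural networks. arXiv:2311.08845.

Birman, M. S. and Solomyak, M. Z. (1967). Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. *Mat. Sbornik* 73.

Huang, S., Fiorito, L., Rosasco, L. and Poggio, T. (2026). Learning sparse compositional functions with norm-constrained neural networks. arXiv:2605.25608.

Jacot, A. (2023). Implicit bias of large depth networks: a notion of rank for nonlinear functions. *ICLR*. arXiv:2209.15055.

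Kohler, M. and Langer, S. (2021). On the rate of convergence of fully connected deep neural network regression estimates. *Ann. Statist.* 49.

Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. *COLT*.

Meir, R. and Zhang, T. (2003). Generalization error bounds for Bayesian mixture algorithms. *J. Mach. Learn. Res.* 4.

Nakhleh, J. and Nowak, R. D. (2026). Deep neural variation spaces: a unifying perspective on depth and complexity. arXiv:2607.05546.

Neyshabur, B., Tomioka, R. and Srebro, N. (2015). Norm-based capacity control in neural networks. *COLT*.

Ohn, I. and Kim, Y. (2022). Nonconvex sparse regularization for deep neural networks and its optimality. *Neural Computation* 34. arXiv:2003.11769.

Ongie, G. and Parhi, R. (2026). Representation costs in data science: foundations and the quasi-Banach spaces of deep neural networks. arXiv:2606.14954.

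Parhi, R. and Nowak, R. D. (2023). Near-minimax optimal estimation with shallow ReLU neural networks. *IEEE Trans. Inform. Theory* 69.

Schmidt-Hieber, J. (2020). Nonparametric regression using deep neural networks with ReLU activation function. *Ann. Statist.* 48.

Shi, J., Chen, Z., Huang, J. and Wang, H. (2026). Optimal deep nonparametric regression with uniformly bounded Lipschitz constants. arXiv:2611.23979.

Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* 10.

van de Geer, S. (2000). *Empirical Processes in M-Estimation*. Cambridge University Press.

Yang, Y. and Zhou, D.-X. (2023a). Optimal rates of approximation by shallow ReLU$^k$ neural networks and applications to nonparametric regression. arXiv:2304.01561.

Yang, Y. and Zhou, D.-X. (2023b). Nonparametric regression using over-parameterized shallow ReLU neural networks. arXiv:2306.08321.

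Yun, C., Sra, S. and Jadbabaie, A. (2019). Small ReLU networks are powerful memorizers: a tight analysis of memorization capacity. *NeurIPS*.

Zhang, K. and Wang, Y.-X. (2023). Deep learning meets nonparametric regression: are weight-decayed DNNs locally adaptive? *ICLR*. arXiv:2204.09664.

Ziyin, L. and Ueda, M. (2022). Exact phase transitions in deep learning. arXiv:2205.12510.
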